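\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\D{\mathbb D}
\newcommand\cG{\mathcal G}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\fm{\mathfrak m}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\hgt{\operatorname{ht}}

\title[Thin overlaps and Jarn\'ik's law]{Thin overlaps and Jarn\'ik's law for shrinking targets of algebraic conformal IFS}
\author{Claude}
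\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider iterated function systems of real M\"obius maps with algebraic coefficients, with no common fixed point and with conformality dimension $s<1$. We prove that, in the absence of exact overlaps, the overlaps of such a system are exponentially thin: the points within distance $r$ of two first-level pieces have natural measure $O(r^c)$. It follows that the attractor has positive and finite $s$-dimensional packing measure, although its Hausdorff measure may vanish, and that its shrinking targets obey a zero--infinity law for Hausdorff measures, as in Jarn\'ik's theorem. The same conclusions hold for the self-similar systems $\{\lambda x+d\}$ of similarity dimension less than one, outside a set of $\lambda$ of Hausdorff dimension zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\{f_1,\dots,f_m\}$ be a conformal iterated function system (IFS) with attractor $K$ and conformality dimension $s$, and let $x_0\in K$. The images of $x_0$ under the compositions $f_u$ play in $K$ the part that the rationals play in the line. The shrinking target problem asks for the size of
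\begin{equation}\label{W}
W(x_0,\psi)=\limsup_{u}B\big(f_u(x_0),\psi(|f_u(K)|)\big).
\end{equation}
Under the open set condition the answer has the precision of Jarn\'ik's theorem: Hausdorff measures of such sets are zero or infinite according as a series converges or diverges (see \cite{HV,LSV,Ba1,AB}). The usual proof goes through the mass transference principle \cite{BV} and requires $\cH^s(K)>0$. This is false as soon as the open set condition fails \cite{PRSS}.

Daviaud \cite{Da} showed that the dimension survives overlaps: if $\dim_HK=s$ and $\psi(r)=r^\delta$ with $\delta\ge1$, then \eqref{W} has dimension $s/\delta$. On the line and for $s\le 1$, his hypothesis is now known in great generality. It holds under exponential separation for similarities \cite{Ho}, M\"obius maps \cite{HSo,ST} and analytic maps \cite{Ra}, and for all similarities without exact overlaps \cite{OA,KK}.

These theorems say that a typical piece of size $r$ meets $r^{-o(1)}$ others. A statement about measures needs this number to be bounded with positive probability. Bounds of that kind are available for almost every member of a transversal family. They give the positivity of packing measure of Peres, Simon and Solomyak \cite{PSS} and the Khintchine-type theorems of Baker \cite{Ba2}. They can fail for systems without exact overlaps \cite{Or}. For a prescribed system we know them only in special situations, such as weak separation or the arithmetic examples of \cite{Ba2}.

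In this article we obtain such bounds for \emph{every} IFS of M\"obius maps with algebraic coefficients that has no common fixed point, no exact overlaps, and $s<1$. We prove that the overlaps are exponentially thin, and we deduce that
\[
0<\mathcal P^s(K)<\infty\qquad\text{and}\qquad
\cH^t\big(W(x_0,\psi)\big)=\begin{cases}0&\text{if }\sum_u\psi(|f_u(K)|)^t<\infty,\\ \infty&\text{otherwise,}\end{cases}
\]
for all $0<t<s$, all $x_0\in K$ and all non-decreasing $\psi$ tending to $0$ at $0$. So in this class the hypothesis of \cite{Da} is equivalent to the full Jarn\'ik law.

The key tool is the evolution, as one zooms in, of the relative position $f_u^{-1}f_v$ of two overlapping pieces (the neighbour map of Bandt and Graf \cite{BG}). Hochman's inverse theorem \cite{Ho} shows that a large overlap can persist only if a great many descendants of this position coincide. The new point is that such coincidences determine the position by a system of linear equations, so that it has small height. A persistent overlap must then spend much of its time in a finite set of positions, and this would make the dimension of the natural measure drop. The passage from concentration to small height is reminiscent of Breuillard and Varj\'u \cite{BrV}.

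\section{Definitions and main statements}

We first fix some notation. Logarithms are in base $2$. We write $A\lesssim B$ or $A=O(B)$ when $|A|\le CB$ for a constant $C$ depending on $S$ and on the parameters fixed beforehand, and $A\asymp B$ when $A\lesssim B\lesssim A$. The diameter of $E$ is $|E|$, and $B(x,r)$ is a closed ball. The Hausdorff measure and content with gauge $\zeta$ are $\cH^\zeta$ and $\cH^\zeta_\infty$, and $\mathcal P^s$ is packing measure.

Put $\Lambda=\{1,\dots,m\}$ and $\Lambda^*=\bigcup_{k\geq 0}\Lambda^k$. For $u=u_1\cdots u_k\in\Lambda^*$, let $f_u=f_{u_1}\circ\dots\circ f_{u_k}$ and let $[u]\subset\Lambda^\N$ be the associated cylinder. The coding map is $\pi:\Lambda^\N\to K$.

\begin{definition}
A \emph{M\"obius IFS} is a family $S=\{f_1,\dots,f_m\}$ of real M\"obius maps which send some compact interval $I$ into its interior, with $\sup_I|f_i'|<1$, and whose attractor $K$ is not a point. It is \emph{algebraic} if the coefficients can be chosen algebraic, and \emph{irreducible} if the $f_i$ have no common fixed point in $\R\cup\{\infty\}$. It has an \emph{exact overlap} if $f_u=f_v$ for two distinct words.
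\end{definition}

A M\"obius IFS is irreducible exactly when it is not conjugate, by a M\"obius map, to a system of similarities. The \emph{conformality dimension} $s=\dim(S)$ is the zero of the pressure $t\mapsto\lim_k\frac1k\log\sum_{u\in\Lambda^k}|f_u(K)|^t$. There is an ergodic shift-invariant probability measure $\nu$ on $\Lambda^\N$ with $\nu([u])\asymp|f_u(K)|^s$ (see \cite{Bo}). Its image $\mu=\nu\circ\pi^{-1}$ is the \emph{natural measure}.

\begin{definition}
For $r\ge0$, let $\cO_r$ be the set of points of $K$ that lie within distance $r$ of $f_i(K)$ for at least two indices $i$. We say that $S$ has \emph{thin overlaps} if $\mu(\cO_r)\lesssim r^c$ for some $c>0$.
\end{definition}

\begin{definition}
A gauge $\zeta$ is \emph{admissible} if it is continuous and increasing, $\zeta(0)=0$, and $\zeta(r)/r^t$ is non-increasing for some $0<t<s$. We say that $S$ satisfies \emph{Jarn\'ik's law} if, for every admissible $\zeta$, every $x_0\in K$ and every positive non-decreasing $\psi$ with $\psi(0^+)=0$,
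\[
\cH^\zeta\big(W(x_0,\psi)\big)=\begin{cases}0&\text{if }\sum_{u\in\Lambda^*}\zeta\big(\psi(|f_u(K)|)\big)<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{definition}

The following is the main theorem.

\begin{theorem}\label{main}
Let $S$ be an algebraic irreducible M\"obius IFS with $s=\dim(S)<1$. The following are equivalent:
\begin{enumerate}
\item $S$ has no exact overlaps;
\item $\dim_HK=s$;
\item $S$ has thin overlaps;
\item $0<\mathcal P^s(K)<\infty$;
\item $S$ satisfies Jarn\'ik's law.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is essentially contained in \cite{HSo,ST}. The heart of the matter is that (1) implies (3). The consequences of (3) need no arithmetic assumption.

\begin{theorem}\label{cons}
Let $S$ be a M\"obius IFS with thin overlaps and let $s=\dim(S)$. Then $\dim_HK=s$, $0<\mathcal P^s(K)<\infty$, and $S$ satisfies Jarn\'ik's law. Moreover, the set of points with more than one coding has Hausdorff dimension less than $s$.
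\end{theorem}

In particular, for $\psi(r)=r^\delta$ with $\delta>1$, the sets studied in \cite{Da} have infinite Hausdorff measure in their dimension $s/\delta$.

\begin{example}
Let
\[
f_1(x)=\frac x4,\qquad f_2(x)=\frac{x}{x+4},\qquad f_3(x)=\frac1{x+2},\qquad I=\Big[-\frac1{10},\frac35\Big].
\]
Then $K\subset[0,1/2]$, where $|f_i'|\le1/4$, so $s\le\log3/\log4<1$. The system is irreducible. In the coordinate $y=1/x$ the inverse maps are $y/4$, $(y-1)/4$ and $1/(y-2)$. They send $[-1/2,0]$ onto three disjoint subintervals, so there is no exact overlap.

The $2^k$ maps $f_u$ with $u\in\{1,2\}^k$ all fix $0$ and have derivative $4^{-k}$ there, so the open set condition fails. By \cite{PRSS} and Theorem~\ref{main},
\[
\cH^s(K)=0<\mathcal P^s(K)<\infty ,
\]
and Jarn\'ik's law holds. Systems of this shape were studied by Solomyak \cite{So}.
\end{example}

\begin{remark}
The condition $s<1$ is needed. If $s\ge1$ and $\mathcal P^s(K)>0$, then $s=1$ and $K$ has positive length, which forces the open set condition \cite{PRSS}.

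We do not know whether irreducibility can be dropped. Let $\tau=\sum_{k\in A}5^{-k}$, where $A\subset\N$ is infinite and has density zero. The system $\{x/5,(x+1)/5,(x+\tau)/5\}$ has no exact overlaps, since $\tau$ is irrational. But $x+\tau\in K$ whenever $x\in K$ is coded by the first map at all positions in $A$, so the overlaps are not thin. Theorem~\ref{main} for similarities would therefore imply that every such $\tau$ is transcendental, which is an open problem.
\end{remark}

For similarities the method gives the following.

\begin{theorem}\label{homog}
Let $D\subset\R$ have $m\ge2$ elements. For all $\lambda\in(0,1/m)$ outside a set of Hausdorff dimension zero, the system $\{\lambda x+d\}_{d\in D}$ has thin overlaps. In particular it satisfies the conclusions of Theorem~\ref{cons}.
\end{theorem}

Positivity of the packing measure was known for almost every $\lambda$ in an interval of transversality \cite{PSS}. Theorem~\ref{homog} is a subcritical counterpart of Shmerkin's theorem on absolute continuity \cite{Sh}.

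Section~\ref{sec3} contains the entropy estimates. Theorems \ref{main}, \ref{cons} and \ref{homog} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6} respectively.

\section{Entropy growth and relative positions}\label{sec3}

In this section $S$ is any M\"obius IFS.

\subsection{Geometric properties}

Moving the endpoints of $I$ to nearby rationals and rescaling, we may assume that $I=[0,1]$. Put $r_u=|f_u(I)|$. By bounded distortion,
\[
|f_u'|\asymp r_u\asymp|f_u(K)|\ \text{ on }I,\qquad r_{uv}\asymp r_ur_v .
\]
For $\omega\in\Lambda^\N$ and $n\ge0$, let $[\omega]_n$ be the shortest prefix $u$ of $\omega$ with $r_u\le2^{-n}$, and let $\sigma_n\omega$ be the tail that follows it. Let $\Lambda^{(n)}$ be the set of all words $[\omega]_n$. For $n\ge1$ it has $\asymp2^{sn}$ elements, each with $r_u\asymp2^{-n}$ and length $\asymp n$. Since a sequence has boundedly many prefixes of a given order of magnitude,
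\begin{equation}\label{layer}
\sum_{u:\ \rho\le r_u\le2\rho}r_u^s\lesssim1\qquad(\rho>0).
\end{equation}
Let $\nu_u$ be the law of the tail following $u$, under $\nu$ conditioned on $[u]$. Then $\nu_u\asymp\nu$, uniformly in $u$.

Since $K$ lies in the interior of $I$, we can fix an integer $n_*$ with the following properties, for all $i\ge0$ and $u\in\Lambda^{(i)}$.
\begin{itemize}
\item[(P1)] Every interval of length at most $2^{-i-n_*}$, at distance at most $2^{-i-n_*}$ from $f_u(K)$, is contained in $f_u(I)$.
\item[(P2)] If $v\in\Lambda^{(i+n_*)}$, then $\sup_I|f_v'|\le\inf_I|f_u'|$.
\item[(P3)] For $\ell\ge n_*$, the word $[\omega]_{i+\ell}$ determines $[\sigma_i\omega]_{\ell-n_*}$.
\end{itemize}

Let $\cG_C$ be the set of real M\"obius maps $g$ with $|g|\le C$ and $C^{-1}\le|g'|\le C$ on $I$, with the supremum distance on $I$. Writing $g=(ax+b)/(cx+d)$ with $ad-bc=\pm1$, one sees that $|cx+d|\asymp1$ on $I$, that the four coefficients are bounded, and that $|g''|\lesssim1$.

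\begin{lemma}\label{noncon}
There is $\kappa>0$ with the following properties.
\begin{enumerate}
\item If $J$ is an interval with $|J|\ge2^{-n}$, then $\nu\{\omega:f_{[\omega]_n}(I)\cap J\ne\emptyset\}\lesssim|J|^\kappa$.
\item If $S$ is irreducible, then $\nu\{\omega:f_{[\omega]_n}(q)=p\}\lesssim2^{-\kappa n}$, uniformly in $p,q\in\mathbb C\cup\{\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\D$ be the closed disc with diameter $I$, and let $\D^*$ be the closure of its complement in the Riemann sphere. Then $f_i(\D)\subset\D$ and $f_i^{-1}(\D^*)\subset\D^*$. Each $f_i$ has an attracting fixed point inside $\D$ and a repelling one outside.

The attracting fixed points are not all equal. So there are words $a,b$ of the same length $N$ with $f_a(\D)\cap f_b(\D)=\emptyset$. If $r_w$ is larger than a suitable multiple of $|J|$, then $J$ misses $f_{wa}(I)$ or $f_{wb}(I)$. Hence the measure of $\{f_{\omega_1\cdots\omega_k}(I)\cap J\neq\emptyset\}$ decreases by a fixed factor each time $k$ increases by $N$, as long as $k\le c\log(1/|J|)$. This proves (1).

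Let $E_k=\{w\in\Lambda^k:p\in f_w(\D)\}$ and $E_k^*=\{w\in\Lambda^k:q\in f_w^{-1}(\D^*)\}$. By the same argument, $\sum_{w\in E_k}r_w^s$ decays exponentially. If $S$ is irreducible, the repelling fixed points are not all equal, so there are words $a,b$ of the same length with $f_a^{-1}(\D^*)\cap f_b^{-1}(\D^*)=\emptyset$. Adding letters on the left and using the invariance of $\nu$, we see that $\sum_{w\in E_k^*}r_w^s$ decays exponentially too.

Now take $k\asymp n$ such that all words of $\Lambda^{(n)}$ have length at least $2k$. Suppose that $u\in\Lambda^{(n)}$ and $f_u(q)=p$, and write $u=u'u''$ with both factors of length at least $k$. The point $f_{u''}(q)$ lies in $\D$ or in $\D^*$. Accordingly, $u$ begins with a word of $E_k$ or ends with a word of $E_k^*$. By \eqref{layer}, the words of $\Lambda^{(n)}$ that begin or end with a given $w$ have total measure $O(r_w^s)$. This proves (2).
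\end{proof}

\subsection{Entropy growth}

We write $H$ for Shannon entropy. For a real random variable $Y$, put $\langle Y\rangle_n=\lfloor2^nY\rfloor$ and $H_n(Y)=H(\langle Y\rangle_n)$. We use the same notation for conditional entropies and for measures. Changing $Y$ by $O(2^{-n})$ changes these quantities by $O(1)$.

By Feng and Hu \cite{FH}, $\mu$ is exact dimensional. Let $\alpha\le s$ be its dimension. Let $\mathcal M_C$ be the set of laws of $g(\pi\omega)$, where $g\in\cG_C$ and $\omega$ has law $\nu_u$ for some $u$. Uniformly in $\mu'\in\mathcal M_C$ and $k\ge0$,
\begin{equation}\label{ent}
H_n(\mu')=\alpha n+o(n),\qquad H_{k+n}(\mu')-H_k(\mu')\ge\alpha n-o(n).
\end{equation}
The first estimate follows from exact dimensionality and $\nu_u\asymp\nu$. The second follows from the first by conditioning on $[\omega]_k$ and rescaling by $2^k$, which produces measures of $\mathcal M_{C'}$ for a fixed $C'$.

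We use Hochman's inverse theorem in the following form, obtained by averaging its conclusion over components.

\begin{theorem}[{\cite[Theorem 2.7]{Ho}}]\label{inv}
For every $\eps>0$ and $M\in\N$ there is $\delta>0$ such that the following holds for all large $\ell$. If $\theta,\mu'$ are probability measures on $[0,1]$ with $H_\ell(\theta*\mu')<H_\ell(\mu')+\delta\ell$, then all but at most $\eps\ell$ of the integers $1\le k\le\ell$ satisfy
\[
H_{k+M}(\mu')-H_k(\mu')\ge(1-\eps)^2M\qquad\text{or}\qquad H_{k+M}(\theta)-H_k(\theta)\le2\eps M .
\]
\end{theorem}

\begin{lemma}\label{flat}
Assume $\alpha<1$. Given $C\geq1$ and $\gamma>0$, there is $\delta>0$ such that the following holds for all large $\ell$. If $\mu'\in\mathcal M_C$, and $\theta$ is supported on a unit interval with $H_\ell(\theta)\ge\gamma\ell$, then $H_\ell(\theta*\mu')\ge(\alpha+\delta)\ell$.
\end{lemma}

\begin{proof}
After translating, and rescaling by a fixed factor, we may assume that both measures are supported on $[0,1]$. Take $\eps\le\gamma/10$ with $(1-\eps)^2>(1+\alpha)/2$. The average of $H_{k+M}(\mu')-H_k(\mu')$ over $k\le\ell$ tends to $\alpha M$ as $\ell\to\infty$, and each term is at least $\alpha M-o(M)$, by \eqref{ent}. So if $M$ is large, the first alternative of Theorem~\ref{inv} holds for at most $\eps\ell$ values of $k$.

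If the hypothesis of that theorem held, the second alternative would hold for at least $(1-2\eps)\ell$ values of $k$. This would give $H_\ell(\theta)\le4\eps\ell+O(M)$, which is false. We conclude by \eqref{ent}, after halving $\delta$.
\end{proof}

The next proposition follows the multiscale method of \cite{HSh,Ho,HSo}. We need it for a map and a point that are only approximately independent.

\begin{proposition}\label{growth}
Assume $\alpha<1$. Given $C\geq 1$ and $\gamma>0$, there is $\eps>0$ such that the following holds for all large $n$. Let $(G,\omega)$ be a random element of $\cG_C\times\Lambda^\N$, where $G$ takes finitely many values and
\[
H([\omega]_n\mid G)\ge(s-\eps)n .
\]
Put $Y=G(\pi\omega)$. Then:
\begin{enumerate}
\item $H_n(Y)\ge(\alpha-\gamma)n$;
\item if $H_n(Y\mid[\omega]_n)\ge\gamma n$, then $H_n(Y)\ge(\alpha+\eps)n$.
\end{enumerate}
\end{proposition}

\begin{proof}
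Fix a large integer $\ell$. The implied constants below do not depend on it. Put
\[
x_i=f_{[\omega]_i}(0),\qquad T_i=G(x_i),\qquad a=2^{-\ell}\langle G'(x_\ell)\rangle_\ell ,
\]
and let $i$ run over the multiples of $\ell$ in $[\ell,n-\ell]$. By Taylor's formula,
\begin{equation}\label{taylor}
Y=Z_i+O(2^{-i-\ell}),\qquad\text{where }Z_i=T_i+a(x_{i+\ell}-x_i).
\end{equation}
The variable $\cF_i=([\omega]_i,a,\langle T_i\rangle_i)$ is a function of $(G,[\omega]_i)$, and it determines $\langle Y\rangle_i$ up to $O(1)$ choices. Hence
\begin{equation}\label{sum}
H_n(Y)\ge\sum_i\big(H_{i+\ell}(Z_i\mid\cF_i)-O(1)\big).
\end{equation}

For a given $i$, define $\tilde\omega$ by keeping $G$ and $[\omega]_i$, and drawing a new tail with law $\nu_{[\omega]_i}$. Let $d_i$ be the total variation distance between the laws of $(G,[\omega]_{i+\ell})$ and $(G,[\tilde\omega]_{i+\ell})$. The mean relative entropy, with respect to $\nu$, of the law of $[\omega]_n$ given $G$ is
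\[
sn-H([\omega]_n\mid G)+O(1)\le\eps n+O(1).
\]
The chain rule and Pinsker's inequality give $\sum_id_i^2\lesssim\eps n+1$. By Cauchy--Schwarz, $\ell\sum_id_i\lesssim n\sqrt{\eps\ell}+o(n)$.

Given $\cF_i$, the variable $\langle Z_i\rangle_{i+\ell}$ takes $O(2^\ell)$ values. So replacing $\omega$ by $\tilde\omega$ changes $H_{i+\ell}(Z_i\mid\cF_i)$ by $O(1+d_i\ell)$, as one sees by coupling the two laws and conditioning on whether they agree. After this replacement, $T_i$ and the tail are independent given $\cF_i$. Up to a displacement $O(2^{-\ell})$, the conditional law of $2^iZ_i$ is then $\theta_i*\mu_i$. Here $\theta_i$ is the law of $2^iT_i$ given $\cF_i$, which is supported on a unit interval, and $\mu_i\in\mathcal M_{C'}$ for a fixed $C'$.

We always have $H_\ell(\theta_i*\mu_i)\ge H_\ell(\mu_i)-O(1)\ge\alpha\ell-o(\ell)$. Let $p_i$ be the probability that $H_\ell(\theta_i)\ge\gamma\ell/2$. By \eqref{sum} and Lemma~\ref{flat}, there is $\delta>0$, independent of $\ell$, such that
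\begin{equation}\label{low}
H_n(Y)\ge\big(\alpha-o_{\ell\to\infty}(1)-O(\sqrt{\eps\ell})-o_{n\to\infty}(1)\big)n+\delta\ell\sum_ip_i .
\end{equation}
Choosing $\ell$ large and then $\eps$ small proves (1).

For (2), note that $a$ and $[\omega]_n$ determine $Z_i-T_i$. By \eqref{taylor},
\begin{align*}
\mathbb E\,H_\ell(\theta_i)&\ge H_{i+\ell}\big(T_i\mid\langle T_i\rangle_i,a,[\omega]_n\big)\\
&=H_{i+\ell}\big(Y\mid\langle Y\rangle_i,a,[\omega]_n\big)+O(1).
\end{align*}
The right-hand side telescopes, and $H(a)=O(\ell)$. So $\sum_i\mathbb E\,H_\ell(\theta_i)\ge\gamma n-O(n/\ell+\ell)$. Since $H_\ell(\theta_i)\le\ell$, we get $\ell\sum_ip_i\ge\gamma n/3$ when $\ell$ and then $n$ are large. Now (2) follows from \eqref{low}.
\end{proof}

\begin{corollary}\label{sepgrowth}
Assume $\alpha<1$. Given $C\geq1$ and $\gamma>0$, there are $B\in\N$ and $\eps>0$ such that the following holds for all large $\ell$. If $G$ takes its values in a $2^{-C\ell}$-separated subset of $\cG_C$, and
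\[
H(G)\ge\gamma\ell,\qquad H([\omega]_{B\ell}\mid G)\ge(sB-\eps)\ell,
\]
then $H_{B\ell}(G(\pi\omega))\ge(\alpha B+\eps)\ell$.
\end{corollary}

\begin{proof}
Put $n=B\ell$ and $Y=G(\pi\omega)$. The variable $G$ takes $O(2^{4C\ell})$ values. Call $w\in\Lambda^{(n)}$ \emph{ambiguous} if $g_1(f_w(I))$ and $g_2(f_w(I))$ are within $2^{-n}$ of each other for two distinct values $g_1,g_2$ of $G$. In that case $|g_1-g_2|\lesssim2^{-n}$ on $f_w(I)$.

The difference $g_1-g_2$ is a polynomial of degree at most two, with supremum $\gtrsim2^{-C\ell}$ on $I$, divided by a function of modulus $\asymp1$. The set where it is $O(2^{-n})$ is therefore covered by two intervals of length $O(2^{-(B-C)\ell/2})$. By Lemma~\ref{noncon}(1), we can fix $B$ so that the ambiguous cylinders have total $\nu$-measure at most $2^{-\ell}$.

The law of $[\omega]_n$ has relative entropy at most $\eps\ell+O(1)$ with respect to $\nu$. So $[\omega]_n$ is ambiguous with probability at most $\eps+O(1/\ell)$. When it is not, $[\omega]_n$ and $\langle Y\rangle_n$ determine $G$. Thus $H(G\mid[\omega]_n,\langle Y\rangle_n)\lesssim\eps\ell+1$. Also
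\[
H(G\mid[\omega]_n)=H(G)+H([\omega]_n\mid G)-H([\omega]_n)\ge(\gamma-\eps)\ell-O(1).
\]
For small $\eps$ we obtain $H_n(Y\mid[\omega]_n)\ge\gamma\ell/2$, and Proposition~\ref{growth}(2) applies.
\end{proof}

\subsection{Dimension of the natural measure}

Say that $S$ is \emph{exponentially separated} if there is $C$ such that $\sup_I|f_u-f_v|\ge2^{-Cn}$ for all large $n$ and all distinct $u,v\in\Lambda^{(n)}$. Item (1) below is the analogue for $\mu$ of the results of \cite{Ho,HSo} on Bernoulli measures, and its proof follows theirs.

\begin{proposition}\label{dim}
Let $S$ be exponentially separated, with $s<1$.
\begin{enumerate}
\item We have $\alpha=s$.
\item If $u$ and $v$ begin with different letters, then $\mu\circ f_u^{-1}$ and $\mu\circ f_v^{-1}$ are mutually singular.
\item For every $\eta>0$ there is $c>0$ such that, for large $n$, every union $E$ of at most $2^{(s-\eta)n}$ intervals of length $2^{-n}$ satisfies $\mu(E)\le2^{-cn}$.
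\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $\gamma=(s-\alpha)/2>0$. Let $\omega$ have law $\nu$, and put $u=[\omega]_\ell$, $Q=\langle f_u(0)\rangle_\ell$ and $G=2^\ell f_u-Q$. For a fixed $C$, and given $Q$, the map $G$ ranges over a $2^{-C\ell}$-separated subset of $\cG_C$ and determines $u$. We have $H(Q)=\alpha\ell+o(\ell)$, so $H(G\mid Q)=2\gamma\ell+o(\ell)$. Hence the values $q$ with $H(G\mid Q=q)\ge\gamma\ell$ have total probability at least $\gamma/2$.

Given $u$, the tail $\sigma_\ell\omega$ has law $\nu_u$. We apply Corollary~\ref{sepgrowth} to $(G,\sigma_\ell\omega)$ for these values of $q$, and \eqref{ent} for the others. This gives
\[
H_{(B+1)\ell}(\mu)\ge\alpha\ell+\alpha B\ell+\eps\gamma\ell/2-o(\ell),
\]
which contradicts \eqref{ent}.

(2) It suffices to show that the images under $\pi$ of $\nu|_{[i]}$ and $\nu|_{[j]}$ are singular for $i\ne j$. Suppose that they are not. Then both have density at least some $c>0$ with respect to $\mu$ on a set of positive measure. Since $\nu_w\asymp\nu$, there is $c'>0$ such that $H(\omega_1\mid\pi\omega)\ge c'$ when $\omega$ has law $\nu_w$, for every $w$. The maps are injective, so the chain rule gives $H(\omega_1\cdots\omega_k\mid\pi\omega)\ge c'k$ under $\nu$. Therefore $H([\omega]_n\mid\langle\pi\omega\rangle_n)\gtrsim n$. But this entropy equals $sn-H_n(\mu)+O(1)=o(n)$, a contradiction.

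(3) If $\mu(E)>2^{-cn}$, let $\omega$ have law $\nu$ conditioned on $\pi^{-1}(E)$. Then $H([\omega]_n)\ge(s-c)n-O(1)$. For small $c$, Proposition~\ref{growth}(1) with $G$ the identity gives $H_n(\pi\omega)\ge(s-\eta/2)n$. This is absurd, because $\pi\omega\in E$.
\end{proof}

\subsection{Relative positions}

A \emph{node} is a triple $(t,u,v)$ with $t\ge1$, $u\in\Lambda^{(t)}$ and $v\in\Lambda^{(t+n_*)}$, such that $u,v$ begin with different letters and $f_v(I)\subset f_u(I)$. Its \emph{state} is $g=f_u^{-1}f_v$. All states lie in a common set $\cG_C$, and they satisfy $|g'|\le1$ by (P2).

Suppose that $\omega_1\ne\omega'_1$ and $|\pi\omega-\pi\omega'|\le2^{-n}$. By (P1), $(t,[\omega]_t,[\omega']_{t+n_*})$ is a node for every $1\le t\le n-n_*$. Its state $g$ satisfies
\begin{equation}\label{close}
\big|\pi(\sigma_t\omega)-g(\pi(\sigma_{t+n_*}\omega'))\big|\lesssim2^{t-n}.
\end{equation}

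An \emph{$\ell$-descendant} of a state $g$ is a map $\tilde g=f_z^{-1}gf_w$ with $z\in\Lambda^{(\ell)}$, $w\in\Lambda^{(\ell+n_*)}$ and $gf_w(I)\subset f_z(I)$. Its \emph{weight} is the sum of $\nu([z])$ over the words $z$ that occur in such representations of $\tilde g$. Descendants also lie in a common set $\cG_C$.

\begin{proposition}\label{step}
Let $S$ be exponentially separated, with $s<1$. Given $C\geq 1$ and $\gamma>0$, there are $B\in\N$ and $\eps>0$ such that the following holds for all large $\ell$ and every state $g$. If the $\ell$-descendants of $g$ form a $2^{-C\ell}$-separated set and all have weight at most $2^{-\gamma\ell}$, then
\[
\mu\{x:\dist(x,g(K))\le2^{-(B+1)\ell}\}\le2^{-\eps\ell}.
\]
\end{proposition}

\begin{proof}
Enlarge $C$ so that $\cG_C$ contains all descendants. Let $B$ and $\eps_1$ be given by Corollary~\ref{sepgrowth} for $C$ and $\gamma/2$. Put $n=(B+1)\ell$ and $\eta=\eps_1/3$.

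Suppose that the set in the statement has measure greater than $2^{-\eps\ell}$. Let $\omega$ have law $\nu$ conditioned on its preimage, and choose $\omega'$ measurably with $|\pi\omega-g(\pi\omega')|\le2^{-n}$. Put
\[
z=[\omega]_\ell,\qquad w=[\omega']_{\ell+n_*},\qquad\xi=\sigma_{\ell+n_*}\omega',\qquad G=f_z^{-1}gf_w .
\]
By (P1), $G$ is a descendant of $g$. Each of its values has probability at most $2^{(\eps-\gamma)\ell}$, so $H(G)\ge\gamma\ell/2$ if $\eps\le\gamma/2$.

The law of $\omega$ is at most $2^{\eps\ell}\nu$. If $\eps$ is small, Proposition~\ref{growth}(1) and $\alpha=s$ give
\[
H_\ell(\pi\omega)\ge(s-\eta)\ell,\qquad H_n(\pi\omega)\ge sn-\eta\ell .
\]
Each of $z$ and $w$ determines $\langle\pi\omega\rangle_\ell$ up to $O(1)$ choices. Hence
\[
H(z,w)\le H(z)+H(w)-H_\ell(\pi\omega)+O(1)\le(s+\eta)\ell+O(1).
\]
Similarly, $(w,[\xi]_{B\ell})$ determines $\langle\pi\omega\rangle_n$ up to $O(1)$ choices. Therefore
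\[
H([\xi]_{B\ell}\mid G)\ge H_n(\pi\omega)-H(z,w)-O(1)\ge(sB-2\eta)\ell-O(1).
\]
Corollary~\ref{sepgrowth} now gives $H_{B\ell}(G(\pi\xi))\ge(sB+\eps_1)\ell$. But $G(\pi\xi)$ lies within $O(2^{-B\ell})$ of $\pi(\sigma_\ell\omega)\in K$, and $K$ is covered by $O(2^{sB\ell})$ intervals of length $2^{-B\ell}$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

Item (3) implies (2), (4) and (5) by Theorem~\ref{cons}, which is proved in the next section.

Suppose that $f_u=f_v$ with $u\ne v$. Then $uv$ and $vu$ are distinct words of the same length that define the same map. Deleting one of them from the corresponding iterate of $S$ leaves $K$ unchanged and lowers the pressure. So the upper box dimension of $K$ is less than $s$, and (2) and (4) fail. So does (5), as one sees by taking $\psi(r)=r$ and $\zeta(r)=r^t$ with $\dim_HK<t<s$.

It remains to prove that (1) implies (3). Assume (1) from now on.

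\subsection{States of large height}

Let $F\subset\R$ be a number field over which the $f_i$ are defined. For $g\in\mathrm{PGL}_2(F)$, let $\hgt(g)$ be the absolute logarithmic Weil height of its coefficient vector in $\mathbb P^3(F)$. We use the following standard facts (see \cite[Chapter 1]{BoG}).
\begin{itemize}
\item We have $\hgt(g^{-1})=\hgt(g)$ and $\hgt(g_1g_2)\le\hgt(g_1)+\hgt(g_2)+1$.
\item Only finitely many elements have height below a given bound (Northcott).
\item Two distinct elements of height at most $h$, finite on $I$, differ by at least $2^{-O(h+1)}$ at one of the points $0,1/2,1$ (Liouville).
\end{itemize}
In particular $S$ is exponentially separated, and the state of a node $(t,u,v)$ has height $O(t)$.

\begin{lemma}\label{height}
There are $\gamma,C_1>0$ such that, for large $\ell$, every state $g$ that has an $\ell$-descendant of weight greater than $2^{-\gamma\ell}$ satisfies $\hgt(g)\le C_1\ell$.
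\end{lemma}

\begin{proof}
Take $\gamma=\kappa/2$, with $\kappa$ from Lemma~\ref{noncon}. There are a map $\tilde g$ and a set $Z\subset\Lambda^{(\ell)}$ of total measure greater than $2^{-\gamma\ell}$ such that each $z\in Z$ satisfies $gf_{w(z)}=f_z\tilde g$ for some $w(z)\in\Lambda^{(\ell+n_*)}$. Fix $z_0\in Z$. Eliminating $\tilde g$ gives
\begin{equation}\label{conj}
g\,f_{w(z)}f_{w(z_0)}^{-1}\,g^{-1}=f_zf_{z_0}^{-1}\qquad(z\in Z).
\end{equation}
Choose matrices $M_i$ and $\hat g$ over $F$ representing $f_i$ and $g$, and write $M_u$ for the product associated with a word $u$. Put $P_z=M_zM_{z_0}^{-1}$ and $Q_z=M_{w(z)}M_{w(z_0)}^{-1}$. Then \eqref{conj} reads $\hat gQ_z=\lambda_zP_z\hat g$, where $\lambda_z\in F$ and $\lambda_z^2=\det Q_z/\det P_z$. The number $\lambda_z$ and the entries of $P_z$ and $Q_z$ have height $O(\ell)$.

If all the $P_z$ commuted, they would have a common eigenvector, that is, a common fixed point $p\in\mathbb C\cup\{\infty\}$. With $q=f_{z_0}^{-1}(p)$, we would have $f_z(q)=p$ for all $z\in Z$. This contradicts Lemma~\ref{noncon}(2). So there are two matrices $P_{z_1},P_{z_2}$ that do not commute.

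Consider the linear system $XQ_{z_j}=\lambda_{z_j}P_{z_j}X$, $j=1,2$, in a $2\times2$ matrix $X$. For any solution, $X\hat g^{-1}$ commutes with $P_{z_1}$ and $P_{z_2}$. It must be scalar, because the commutant of a non-scalar $2\times2$ matrix is commutative. So the solutions form the line spanned by $\hat g$, and Cramer's rule gives $\hgt(g)=O(\ell)$.
\end{proof}

\begin{lemma}\label{high}
There are $A,h_0\ge1$ and $0<c_1\le s$ such that every state $g$ with $\hgt(g)\ge h_0$ satisfies
\[
\mu\{x:\dist(x,g(K))\le2^{-\ell/2}\}\le2^{-c_1\ell},\qquad\text{where }\ell=\lceil A\hgt(g)\rceil .
\]
\end{lemma}

\begin{proof}
Put $k=\lfloor\hgt(g)/(2C_1)\rfloor$. By Lemma~\ref{height}, all $k$-descendants of $g$ have weight at most $2^{-\gamma k}$. They have height $O(k)$, so they are $2^{-O(k)}$-separated. Apply Proposition~\ref{step} at scale $k$, and choose $A$ so that $\ell/2\ge(B+1)k$.
\end{proof}

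\subsection{Regular sequences}

Let $h_1\ge h_0$ be a large constant, to be chosen below. A node with state $g$ is \emph{low} if $\hgt(g)<h_1$, and \emph{high} otherwise. Its \emph{step} $\ell$ is $1$ if it is low, and $\lceil A\hgt(g)\rceil$ if it is high. The \emph{children} of $(t,u,v)$ are the nodes of the form $(t+\ell,uz,vw)$. For these, $r_z\asymp r_w\asymp2^{-\ell}$ and $gf_w(I)\subset f_z(I)$.

There are constants $C_2,C_3,R$, independent of $h_1$, such that:
\begin{itemize}
\item $\ell\le C_2t$;
\item a node has at most $2^{C_3\ell-1}$ children;
\item for every child, $I\cap g^{-1}f_z(I)$ has diameter at most $R2^{-\ell}$.
\end{itemize}
Put
\[
c_2=\frac1{2+2C_2},\qquad\theta=\frac{c_1c_2}{12C_3},\qquad\eta=\frac{c_1}3 .
\]

\smallskip\noindent\emph{Crowded sequences.} Let $V_\ell$ be the union of the cylinders $[w]$, $w\in\Lambda^{(\ell-n_*)}$, that contain a sequence $\omega$ with
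\[
\mu\big(B(\pi\omega,R2^{-\ell})\big)>2^{-(s-\eta)\ell}.
\]
The set $\pi(V_\ell)$ is covered by $O(2^{(s-\eta)\ell})$ intervals of length $2^{-\ell}$. By Proposition~\ref{dim}(3), there is $c_3>0$ such that $\nu_u(V_\ell)\le2^{-c_3\ell}$ for all $u$ and all large $\ell$. We take $h_1$ so large that:
\begin{itemize}
\item this estimate holds for all $\ell\ge Ah_1$;
\item for large $n$, there are at most $2^{c_3\theta n/2}$ families of disjoint intervals in $[0,n]$ with integer endpoints and lengths at least $Ah_1$;
\item inequality \eqref{good} below holds.
\end{itemize}

\smallskip\noindent\emph{Low states.} There are finitely many states $g$ of height less than $h_1$. For each of them, $\mu$ and $\mu\circ g^{-1}$ are singular, by Proposition~\ref{dim}(2). So there are compact sets $E_g,E_g'\subset K$, of measure as close to $1$ as we like, with $E_g\cap g(E_g')=\emptyset$.

Take $L$ large. Let $U$ be the union of the cylinders $[w]$, $w\in\Lambda^{(L)}$, for which $f_w(I)$ misses one of the sets $E_g$, $E_g'$. We may arrange that $\nu_u(U)\le4^{-1/\theta}$ for all $u$, and that for some $\rho>0$ and every low state $g$,
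\begin{equation}\label{U}
|\pi\omega-g(\pi\omega')|\le\rho\quad\Longrightarrow\quad\omega\in U\ \text{ or }\ \omega'\in U .
\end{equation}

Call $\omega$ \emph{$n$-regular} if it satisfies the following two conditions.
\begin{itemize}
\item[(R1)] We have $\sigma_i\omega\in U$ for at most $\theta n$ integers $i\in[0,n]$.
\item[(R2)] Every family of disjoint intervals $[i,i+\ell)\subset[0,n]$, with $\ell\ge Ah_1$ and $\sigma_i\omega\in V_\ell$, has total length at most $\theta n$.
\end{itemize}

\begin{lemma}\label{regular}
There is $c>0$ such that, for large $n$, the points within $2^{-n}$ of the image of a sequence that is not $n$-regular form a set of $\mu$-measure at most $2^{-cn}$.
\end{lemma}

\begin{proof}
Put $L'=L+n_*$. By (P3), the event $\sigma_i\omega\in U$ is determined by $[\omega]_{i+L'}$. Its conditional probability given $[\omega]_i$ is at most $4^{-1/\theta}$. If (R1) fails, then this event occurs more than $\theta n/L'$ times in one residue class modulo $L'$. This has probability at most
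\[
L'\,2^{n/L'+1}\,4^{-n/L'}=2L'\,2^{-n/L'}.
\]

Likewise, the event $\sigma_i\omega\in V_\ell$ is determined by $[\omega]_{i+\ell}$, and its conditional probability given $[\omega]_i$ is at most $2^{-c_3\ell}$. A given family of intervals therefore violates (R2) with probability at most $2^{-c_3\theta n}$. By the choice of $h_1$, (R2) fails with probability at most $2^{-c_3\theta n/2}$.

So the irregular sequences form a union of cylinders of $\Lambda^{(n+L')}$, of measure $O(2^{-c'n})$ for some $c'>0$. The $2^{-n}$-neighbourhood of their image is covered by $O(2^{(s-c')n})$ intervals of length $2^{-n}$. Apply Proposition~\ref{dim}(3).
\end{proof}

\subsection{Counting the overlaps}

A child $(t+\ell,uz,vw)$ of a high node is \emph{good} if $[w]\not\subset V_\ell$. We count the good children of a high node with state $g$.

The interval $f_z(I)$ meets $g(K)$ and has length $O(2^{-\ell})$. The cylinders $[z]$ are disjoint and have measure $\asymp2^{-s\ell}$. So Lemma~\ref{high} leaves $O(2^{(s-c_1)\ell})$ choices for $z$.

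For a given $z$, all the intervals $f_w(I)$ lie in $I\cap g^{-1}f_z(I)$. If one of the corresponding children is good, this set has $\mu$-measure at most $2^{-(s-\eta)\ell}$. This leaves $O(2^{\eta\ell})$ choices for $w$. Hence, if $h_1$ is large,
\begin{equation}\label{good}
\#\{\text{good children}\}\le2^{(s-c_1/2)\ell-1}.
\end{equation}

Give each good child the coefficient $2^{-(s-c_1/2)\ell}$, and each other child the coefficient $2^{-C_3\ell}$. The coefficients of the children of any node then add up to at most $1$.

Fix a large $n$. Consider the paths that start at a node with $t=1$, pass from each node to one of its children, and stop at the first node $(T,u,v)$ with $T\ge c_2n$. By the choice of $c_2$, we have $T\le n/2$. Let the \emph{mass} of a path be the product of its coefficients. The total mass of all paths is at most the number of nodes with $t=1$, which is $O(1)$.

Now suppose that $\pi\omega\in\cO_{2^{-n}}$. There is $\omega'$ with $\omega_1'\ne\omega_1$ and $|\pi\omega-\pi\omega'|\le2^{-n}$. By Lemma~\ref{regular}, after discarding a set of $\omega$ of measure $2^{-cn}$, we may assume that $\omega$ and $\omega'$ are both $n$-regular. Their prefixes define a path.

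At a low node of this path, \eqref{close} and \eqref{U} show that $\sigma_t\omega\in U$ or $\sigma_{t+n_*}\omega'\in U$. By (R1), there are at most $2\theta n$ low nodes, each with step $1$. At a high node whose child on the path is not good, we have $\sigma_{t+n_*}\omega'\in V_\ell$. By (R2), these steps have total length at most $\theta n$. So the path has mass at least $2^{-(s-c_1/2)T-3C_3\theta n}$, and its last node satisfies
\[
\nu([u])\lesssim2^{-sT}\le\text{mass}\times2^{-c_1T/2+3C_3\theta n}\le\text{mass}\times2^{-c_1c_2n/4}.
\]
Summing over these paths gives
\[
\mu(\cO_{2^{-n}})\lesssim2^{-cn}+2^{-c_1c_2n/4}.
\]
Thus $S$ has thin overlaps. \qed

\section{Proof of Theorem \ref{cons}}\label{sec5}

Assume that $\mu(\cO_r)\lesssim r^c$. If $u\in\Lambda^{(n)}$ and $f_u(K)$ meets $\cO_0$, then $f_u(K)\subset\cO_{2^{-n}}$. There are thus $O(2^{(s-c)n})$ such words, and $\dim_H\cO_0<s$. The points with more than one coding form the set $\bigcup_uf_u(\cO_0)$, so the last assertion follows.

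\subsection{Isolated sequences and packing measure}

Call $\omega$ \emph{$(n,k)$-isolated} if $k\ge n$, or if every $\omega'$ with $|\pi\omega-\pi\omega'|\le3\cdot2^{-n}$ satisfies $[\omega']_{n-k}=[\omega]_{n-k}$.

If $\omega'$ witnesses that $\omega$ is not isolated, their longest common prefix $w$ satisfies $r_w>2^{k-n}$. The tail of $\omega$ after $w$ then projects into $\cO_r$ for some $r\lesssim2^{-n}/r_w$. By \eqref{layer},
\begin{equation}\label{isol}
\nu\{\omega\text{ is not }(n,k)\text{-isolated}\}\lesssim\sum_{w:\ r_w>2^{k-n}}r_w^s\Big(\frac{2^{-n}}{r_w}\Big)^c\lesssim2^{-ck}.
\end{equation}

Fix $k$ so that this measure is at most $1/2$ for all $n$. With probability at least $1/2$, $\omega$ is $(n,k)$-isolated for infinitely many $n$. For each such $n>k$, the ball $B(\pi\omega,2^{-n})$ has measure $O(2^{-sn})$. So $\liminf_{r\to0}\mu(B(x,r))/r^s$ is bounded on a set of positive measure. On the other hand, $\mu(B(x,r))\gtrsim r^s$ for every $x\in K$ and $r\le1$. The density theorem for packing measure \cite[Proposition 2.2]{Fa2} gives $0<\mathcal P^s(K)<\infty$.

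Now fix $0<t<t'<s$ and put $\eps=1-t'/s$. By \eqref{isol}, we can choose $k$ so that the following holds for every $n$. With probability at least $1/2$, $\omega$ is $(n,k)$-isolated and also $(j,k+\lfloor\eps j\rfloor)$-isolated for all $j\ge0$.

Restricting $\nu$ to this event for one value of $n$, projecting and normalising, we get a probability measure $\fm$ on $K$ with
\begin{equation}\label{frost}
\fm(J)\lesssim|J|^{t'}\qquad\text{for all intervals }J .
\end{equation}
Since $t'<s$ is arbitrary, $\dim_HK=s$.

Let $\mathcal A_n$ be the set of $u\in\Lambda^{(n)}$ whose cylinder meets this event, and put $p_u=f_u(x_0)$. Then $\#\mathcal A_n\asymp2^{sn}$. If $u,u'\in\mathcal A_n$ and $|p_u-p_{u'}|\le2^{-j}$ with $j\le n$, then $u$ and $u'$ share a prefix in $\Lambda^{(j-k-\lfloor\eps j\rfloor)}$ (when this index is positive), and one in $\Lambda^{(n-k)}$ if $j=n>k$. Hence, for every interval $J$,
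\begin{equation}\label{count}
\#\{u\in\mathcal A_n:p_u\in J\}\lesssim\begin{cases}2^{sn}|J|^{t'}&\text{if }|J|\ge2^{-n},\\ 1&\text{if }|J|\le2^{-n}.\end{cases}
\end{equation}

\subsection{Jarn\'ik's law}

Let $\zeta$ be admissible with exponent $t$. Then $\zeta(\lambda r)\le\lambda^t\zeta(r)$ for $\lambda\ge1$, and the convergence case follows from the obvious covering. Assume that the series diverges. By \eqref{layer} and the monotonicity of $\psi$,
\begin{equation}\label{div}
\sum_n2^{sn}\zeta(\psi(a2^{-n}))=\infty\qquad\text{for every }a>0 .
\end{equation}
Let $\Omega_N$ be the union of the interiors of the balls in \eqref{W} over the words of length at least $N$.

\begin{lemma}\label{content}
There is $c_0>0$ such that $\cH^\zeta_\infty(\Omega_N\cap f_w(K))\ge c_0\zeta(r_w)$ for all $w\in\Lambda^*$ and all $N$.
\end{lemma}

\begin{proof}
We use an energy estimate, in the spirit of \cite{PR}. The implied constants depend only on $S$, $t$ and $t'$.

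The gauge $\chi(r)=\zeta(r_wr)/\zeta(r_w)$ is admissible with exponent $t$, and $\chi(1)=1$. Put $\rho_n=a\psi(ar_w2^{-n})/r_w$, with $a$ a small constant. For all large $n$ and all $u\in\Lambda^{(n)}$, the map $f_w$ sends $K\cap B(p_u,\rho_n)$ into $\Omega_N$.

By \eqref{div}, $\sum_n2^{sn}\chi(\rho_n)=\infty$. Decreasing the $\rho_n$ if necessary, we may also assume that each term is at most $1$. Choose a finite set $\mathcal N$ of large integers with
\[
1\le\sum_{n\in\mathcal N}2^{sn}\chi(\rho_n)\le2 .
\]
By bounded distortion, it suffices to prove that
\[
E=K\cap\bigcup_{n\in\mathcal N}\bigcup_{u\in\mathcal A_n}B(p_u,\rho_n)\qquad\text{satisfies}\qquad\cH^\chi_\infty(E)\gtrsim1 .
\]

For $u\in\mathcal A_n$, choose a word $z$ with $p_u\in f_z(K)$ and $\rho_n\lesssim r_z\le\rho_n$. Let $\fm_{n,u}=\fm\circ f_z^{-1}$, and write
\[
\mathcal I(\fm_1,\fm_2)=\iint\frac{d\fm_1(x)\,d\fm_2(y)}{\chi(|x-y|)} .
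\]
By \eqref{frost} and $t'>t$, we have $\int\chi(|x-y|)^{-1}d\fm_{n,u}(y)\lesssim\chi(\rho_n)^{-1}$ for every $x$. It follows that
\[
\mathcal I(\fm_{n,u},\fm_{n',u'})\lesssim\frac1{\chi(\max\{\rho_n,\rho_{n'},|p_u-p_{u'}|\})}.
\]
Sum over $u'\in\mathcal A_{n'}$, grouping the terms by the dyadic size of $|p_u-p_{u'}|$. Using \eqref{count} and $\chi(2^{-j})\ge2^{-jt}$, we get
\[
\sum_{u'\in\mathcal A_{n'}}\mathcal I(\fm_{n,u},\fm_{n',u'})\lesssim\frac1{\chi(\rho_n)}+\sum_{j=0}^{n'}2^{sn'-jt'+jt}\lesssim\frac1{\chi(\rho_n)}+2^{sn'}.
\]
The measure $\fm^*=\sum_{n\in\mathcal N}\sum_{u\in\mathcal A_n}\chi(\rho_n)\fm_{n,u}$ is carried by $E$ and has mass $\asymp1$. By symmetry,
\[
\mathcal I(\fm^*,\fm^*)\lesssim\sum_{\substack{n,n'\in\mathcal N\\ n\le n'}}\Big(2^{sn}\chi(\rho_{n'})+2^{sn}\chi(\rho_n)\,2^{sn'}\chi(\rho_{n'})\Big)\lesssim1 .
\]
Finally, for any cover of $E$ by disjoint Borel sets $A_i$, Cauchy--Schwarz gives
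\[
\fm^*(E)^2\le\mathcal I(\fm^*,\fm^*)\sum_i\chi(|A_i|).\qedhere
\]
\end{proof}

We finish with a large intersection argument, modelled on \cite{Fa1}. Put $\eps_0=c_0/6$. We claim that
\begin{equation}\label{claim}
\cH^\zeta_\infty\big(W(x_0,\psi)\cap f_w(K)\big)\ge\eps_0\zeta(r_w)\qquad\text{for every }w .
\end{equation}
Let $(A_i)$ be non-degenerate intervals with $\sum_i\zeta(|A_i|)<\eps_0\zeta(r_w)$. Call a word $z$ \emph{light} if
\[
\sum_{i:\ A_i\cap f_z(K)\ne\emptyset}\zeta(|A_i|)<\eps_0\zeta(r_z).
\]
Then $w$ is light. We show that for every $N$, every light word $z$ has arbitrarily long light extensions $z'$ with $f_{z'}(K)\subset\Omega_N$.

Let $E$ be obtained from $\Omega_N\cap f_z(K)$ by removing the tripled intervals $3A_i$ for which $A_i$ meets $f_z(K)$. By Lemma~\ref{content}, $\cH^\zeta_\infty(E)>0$. For each $x\in E$, choose a coding that begins with $z$. Suppose that each of these codings has infinitely many prefixes $z'$ that are not light.

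An interval $A_i$ that meets such an $f_{z'}(K)$ has $x\notin3A_i$. So $|A_i|\le r_{z'}$ and $A_i\subset B(x,2r_{z'})$. Applying the $5r$-covering lemma to these balls with $r_{z'}\le\delta$, we obtain
\[
\cH^\zeta_\infty(E)\le\frac{20}{\eps_0}\sum_{i:\ |A_i|\le\delta}\zeta(|A_i|).
\]
The right-hand side tends to $0$ with $\delta$, a contradiction. So some $x\in E$ has a coding whose long prefixes are all light. Since $\Omega_N$ is open, this gives the required extensions.

Iterating with $N=1,2,\dots$, we find a point of $f_w(K)\cap\bigcap_N\Omega_N\subset W(x_0,\psi)$ that lies in $f_z(K)$ for arbitrarily long light words $z$. It belongs to no $A_i$. This proves \eqref{claim}.

By \eqref{count}, there are $\gtrsim2^{sn}$ pairwise disjoint sets $f_w(K)$ with $w\in\Lambda^{(n)}$. Hence
\[
\cH^\zeta(W(x_0,\psi))\gtrsim2^{sn}\zeta(2^{-n})\gtrsim2^{(s-t)n}
\]
for every $n$, and the measure is infinite. \qed

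\section{Proof of Theorem \ref{homog}}\label{sec6}

We may assume that $0\in D$, and restrict $\lambda$ to a compact interval $J\subset(0,1/m)$. Here $s<1$ and $\nu$ is the uniform Bernoulli measure. All polynomials below have coefficients in the finite set $(D-D)-(D-D)$, which contains $D-D$.

There is $k$ such that, whenever $P(0)\ne0$, the set $\{\lambda\in J:|P(\lambda)|\le\rho\}$ is covered by $k$ intervals of length $O(\rho^{1/k})$, for all $0<\rho<1$. Indeed, Jensen's formula bounds the number of zeros $z_j$ of $P$ in the disc of radius $3/4$. Dividing by the corresponding Blaschke product and applying Harnack's inequality gives $|P(\lambda)|\gtrsim\prod_j|\lambda-z_j|$ on $J$.

Let $E_1$ be the set of $\lambda\in J$ with the following property: for every $C$, there are infinitely many $n$ for which some $P\ne0$ of degree less than $n$ satisfies $|P(\lambda)|\le2^{-Cn}$. There are $2^{O(n)}$ such polynomials, and dividing one of them by its lowest power of $\lambda$ costs a factor $2^{O(n)}$. So $\dim_HE_1\lesssim1/C$ for all large $C$, and $\dim_HE_1=0$, as in \cite{Ho}.

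Let $E_2$ be the set of $\lambda\in J$ with the following property: for every $\theta>0$, there are infinitely many $n$ for which some $P$ of degree less than $n$, with $P(0)\neq0$ and at most $\theta n$ non-zero coefficients, satisfies $|P(\lambda)|\le\lambda^{n/2}$. There are at most $2^{\beta(\theta)n}$ such polynomials, where $\beta(\theta)\to0$ as $\theta\to0$. So $\dim_HE_2=0$.

Fix $\lambda\in J\setminus(E_1\cup E_2)$. Since $\lambda\notin E_1$, the system is exponentially separated. Let $g$ be the state of one of the finitely many nodes with $t=1$. Its $\ell$-descendants are maps $f_u^{-1}f_v$, where $u$ and $v$ begin with different digits. Their lengths $n\asymp\ell$ and $n'\in[n,n+O(1)]$ do not depend on the descendant. Before the normalisation of $I$, which only changes distances by a constant factor,
\[
f_u^{-1}f_v(x)=\lambda^{n'-n}x+\lambda^{-n}P(\lambda),\qquad P(X)=\sum_{j=1}^{n'}(v_j-u_j)X^{j-1}.
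\]
Here letters are identified with digits, and $u_j=0$ for $j>n$. We have $P(0)\ne0$ and $|P(\lambda)|\lesssim\lambda^n$.

Since $\lambda\notin E_1$, distinct polynomials $P$ give $2^{-O(\ell)}$-separated descendants. In particular, a descendant determines $P$. Since $\lambda\notin E_2$, there is $\theta>0$ such that, for large $\ell$, each $P$ has at least $\theta n$ non-zero coefficients. A non-zero coefficient $v_j-u_j$ with $j\le n$ excludes $u_j=\max D$ or $u_j=\min D$, according to its sign. So every descendant has weight at most $(1-1/m)^{\theta n-O(1)}$.

Proposition~\ref{step} now applies for all large $\ell$. It shows that the $r$-neighbourhood of $g(K)$ has $\mu$-measure $O(r^c)$ for some $c>0$. By \eqref{close} with $t=1$, we conclude that $\mu(\cO_r)\lesssim r^c$. \qed

\end{document}
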